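\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, hyperref, times}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\bfz}{\mathbb{Z}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}

\title{Symplectic fillings of lens spaces as iterated rational blowdowns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bhupal and Ozbagci that
rational blowdowns along linear graphs, applied successively to the
minimal resolution of a cyclic quotient surface singularity, produce
all the minimal symplectic fillings of its link up to diffeomorphism.
The proof finds each rational blowdown directly in Lisca's handlebody
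description of the fillings.
\end{abstract}

\maketitle

\section{Introduction}

The lens space $L(p,q)$ is the link of a cyclic quotient surface
singularity, and as such it has a canonical contact structure
$\xi_{can}$. The minimal resolution is one minimal symplectic filling
of $(L(p,q),\xi_{can})$, and Lisca \cite{l} determined the
diffeomorphism types of all of them. Starting from Lisca's list, Bhupal
and Ozbagci \cite{bo} proved that each of these types can be reached
from the minimal resolution by rational blowdowns along linear plumbing
graphs.

Their proof puts a planar Lefschetz fibration on each filling, connects
the monodromies by lantern substitutions through achiral fibrations,
and then groups the substitutions into rational blowdowns. In
\cite{bo2} they simplified the presentation by encoding the
substitutions as flips in triangulations of a polygon. The theorem has
also been extended to other singularities. Choi and Park used Lefschetz
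fibrations built from $P$-resolutions \cite{cp}, and a classification
of fillings of small Seifert manifolds \cite{cp2}. Choi, Park and Shin
\cite{cps} used the minimal model program for threefolds.

In this paper, we deduce the theorem from Lisca's list by two
elementary operations on his diagrams. Each filling consists of
$S^1\times D^3$ and some $2$-handles. Unless the filling is the minimal
resolution, $S^1\times D^3$ and a suitable single $2$-handle form one
of the standard rational balls. The remaining handles form a cobordism
whose description does not involve the ball. Filling in this cobordism
with the corresponding linear plumbing gives another manifold on
Lisca's list, with larger Euler characteristic, and the theorem follows
by induction. Each step of the induction is a whole rational blowdown,
so there are no smaller moves to keep track of. No Lefschetz
fibrations, mapping class group relations or $P$-resolutions are
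needed.

Several ingredients have appeared before. The manifolds of
Definition~\ref{X}, the use of those with one $2$-handle as rational
balls, and the quantity on which we induct all occur in \cite{bo}.
Lisca blows down his diagrams as in Lemma~\ref{moves}(b) in
\cite[Section 5]{l}, and the two identifications in
Section~\ref{pieces} are essentially in \cite{l} as well. We include
proofs of all the lemmas. For Stein cobordisms between lens spaces in
general, see \cite{er}. Our contribution is to use the splitting of
Lemma~\ref{moves}(a) in place of monodromy substitution. Like the main
theorem of \cite{bo}, Theorem~\ref{main} is a statement about
diffeomorphism types. We do not revisit the remark made there, on the
basis of \cite{gm}, that the surgeries can be performed symplectically.

The Kirby calculus that we use can be found in \cite{gs}. The symbol
$\cong$ stands for orientation-preserving diffeomorphism. For
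$\bc,\bd\in\bfz^k$ we put $|\bc|=c_1+\cdots+c_k$, and we write
$\bc\leq\bd$ if $c_i\leq d_i$ for all $i$. The $j$th standard basis
vector is $\be_j$.

\section{Symplectic fillings as relative handlebodies}

\subsection{Tuples representing zero}

Given $\bc\in\bfz^k$, define integers $y_i=y_i(\bc)$, for
$0\leq i\leq k+1$, by
\begin{equation}\label{rec}
y_{k+1}=0,\qquad y_k=1,\qquad y_{i-1}+y_{i+1}=c_iy_i\quad(1\leq i\leq k).
\end{equation}
Consecutive terms of this sequence are coprime. When $y_1,\ldots,y_k$
are positive, we have
$$\frac{y_{i-1}}{y_i}=[c_i,\ldots,c_k]
:=c_i-\cfrac{1}{c_{i+1}-\cfrac{1}{\ddots-\cfrac{1}{c_k}}}.$$
If all $c_i\geq2$, then $y_0>y_1>\cdots>y_k=1$.

Let $\Z_k$ be the set of $\bn\in\bfz^k$ for which $y_0=0$ and
$y_1,\ldots,y_k>0$. Equivalently, $[n_1,\ldots,n_k]=0$ and all the
denominators in this continued fraction are positive, so these are the
admissible tuples representing zero of \cite{l}. For such a tuple
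$y_1=1$, since $y_1$ is coprime to $y_0=0$. If $k\geq2$, then all $n_i$
are positive by \eqref{rec}. Let $\bu_k$ be the element of $\Z_k$ with
$y_1=\cdots=y_k=1$. Thus $\bu_1=(0)$ is the only element of $\Z_1$, and
$\bu_k=(1,2,\ldots,2,1)$ for $k\geq2$.

\begin{Def}
For $k\geq2$ and $1\leq i\leq k$, the blowup
$\beta_i\colon\bfz^{k-1}\to\bfz^k$ inserts a $1$ as the new $i$th entry
and adds $1$ to each of its (one or two) neighbors. Undoing $\beta_i$
is called blowing down the $i$th entry.
\end{Def}

Note that $\beta_i(\bc)-\beta_i(\bd)$ is just $\bc-\bd$ with a zero
inserted.

\begin{Lem}\label{zero}
\textup{(a)} Deleting the term with index $i$ from the sequence
$y(\beta_i(\bn))$ gives the sequence $y(\bn)$. Moreover,
$\beta_i(\bn)\in\Z_k$ if and only if $\bn\in\Z_{k-1}$.

\textup{(b)} If $\bn\in\Z_k$ and $\bn\neq\bu_k$, then
$|\bn|>|\bu_k|=2k-2$, and $n_j=1$ for some $1<j<k$.
\end{Lem}

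\begin{proof}
(a) The $i$th relation in \eqref{rec} for $\beta_i(\bn)$ reads
$y_i=y_{i-1}+y_{i+1}$. Using it to eliminate $y_i$ turns the other
equations into those for $\bn$. Both claims follow.

(b) By \eqref{rec},
$$|\bn|=\sum_{i=1}^{k-1}\Big(\frac{y_i}{y_{i+1}}+\frac{y_{i+1}}{y_i}\Big),$$
which exceeds $2k-2$ because $y_1,\ldots,y_k$ are not all equal. Let
$y_j$ be a largest term. Then $y_j\geq2$, so $1<j<k$. The terms
$y_{j\pm1}$ are coprime to $y_j$ and hence smaller than it. Thus
$0<n_jy_j<2y_j$, and $n_j=1$.
\end{proof}

\subsection{Lisca's handlebodies}

For $\bc\in\bfz^k$, let $N(\bc)$ be the $3$-manifold given by surgery
on a linear chain of unknots with framings $c_1,\ldots,c_k$. Suppose
that $\bc\leq\bd$. For each $i$, take $d_i-c_i$ small parallel
meridians of the $i$th unknot, each with framing $-1$ in the diagram.
Let $V(\bc,\bd)$ be the result of attaching $2$-handles to
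$N(\bc)\times[0,1]$ along these circles in $N(\bc)\times\{1\}$. In the
surgery diagram of the upper boundary, blowing down one such meridian
raises the framing of its unknot by one and changes nothing else. Hence
$V(\bc,\bd)$ is a cobordism from $N(\bc)$ to $N(\bd)$.

If $\bn\in\Z_k$, then slam dunks reduce the chain to a $0$-framed
unknot, so $N(\bn)\cong S^1\times S^2$.

\begin{Def}\label{X}
For $\bn\in\Z_k$ and $\bc\geq\bn$, let
$$X(\bn,\bc)=(S^1\times D^3)\cup_{N(\bn)}V(\bn,\bc).$$
\end{Def}

The gluing map is immaterial, because diffeomorphisms of
$S^1\times S^2$ extend over $S^1\times D^3$ \cite{gl}. Counting handles
gives the Euler characteristic
\begin{equation}\label{chi}
\chi(X(\bn,\bc))=|\bc|-|\bn|.
\end{equation}
We use the classification of the fillings in the following form.

\begin{Thm}[Lisca \cite{l}]\label{lisca}
Let $p>q\geq1$ be coprime, and write $p/(p-q)=[b_1,\ldots,b_k]$ with
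all $b_i\geq2$. Up to orientation-preserving diffeomorphism, the
minimal symplectic fillings of $(L(p,q),\xi_{can})$ are the manifolds
$X(\bn,\bb)$ with $\bn\in\Z_k$ and $\bn\leq\bb$.
\end{Thm}

\subsection{Splitting and blowing down}

In Definition~\ref{X} the tuple $\bc$ may have entries equal to $1$.
This gives us room for the following two operations.

\begin{Lem}\label{moves}
Let $\bn\in\Z_k$ and $\bn\leq\bc$.

\textup{(a)} If $\bc\leq\bb$, then
$X(\bn,\bb)\cong X(\bn,\bc)\cup_{N(\bc)}V(\bc,\bb)$.

\textup{(b)} For every blowup $\beta_i\colon\bfz^k\to\bfz^{k+1}$, we
have $X(\beta_i(\bn),\beta_i(\bc))\cong X(\bn,\bc)$.
\end{Lem}

\begin{proof}
Blowing down a $(\pm1)$-framed unknot in a surgery diagram induces an
orientation-preserving diffeomorphism of $3$-manifolds. Framed circles
that stay away from the spanning disk of this unknot are unaffected.

(a) For each $i$, first attach only $c_i-n_i$ of the $b_i-n_i$ handles
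at the $i$th unknot. This produces $X(\bn,\bc)$, whose boundary is
identified with $N(\bc)$ by blowing down the meridians already used.
The other attaching circles miss the spanning disks of these meridians.
They therefore appear in $N(\bc)$ as $b_i-c_i$ parallel $(-1)$-framed
meridians of the $i$th unknot, which is the link defining $V(\bc,\bb)$.

(b) Both $\beta_i(\bn)$ and $\beta_i(\bc)$ have $i$th entry $1$. So the
$i$th unknot in the diagram of $N(\beta_i(\bn))$ has framing $+1$, and
no handle is attached along a meridian of it. Blowing it down gives a
diffeomorphism $N(\beta_i(\bn))\to N(\bn)$ which takes the framed
attaching link of $X(\beta_i(\bn),\beta_i(\bc))$ to that of
$X(\bn,\bc)$. This diffeomorphism extends over $S^1\times D^3$ and over
the $2$-handles.
\end{proof}

\section{Linear plumbings and rational balls}\label{pieces}

Let $P_{p,q}$ denote the minimal resolution of the cyclic quotient
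singularity with link $L(p,q)$. It is the linear plumbing of disk
bundles over spheres with Euler numbers $-a_1,\ldots,-a_l$, where
$p/q=[a_1,\ldots,a_l]$ and all $a_i\geq2$. It is a minimal symplectic
filling of $(L(p,q),\xi_{can})$; see \cite{bd}.

For coprime integers $r>s\geq1$, put $C_{r,s}=P_{r^2,rs-1}$. The same
singularity has a smoothing whose Milnor fiber is a rational homology
ball $B_{r,s}$ \cite[5.9.1]{wa}. This ball is a Stein filling, and
hence a minimal symplectic filling, of $(L(r^2,rs-1),\xi_{can})$; see
also \cite{lm}. A \emph{rational blowdown along a linear plumbing
graph} removes a copy of $C_{r,s}$ from the interior of a $4$-manifold
and glues in $B_{r,s}$. The result does not depend on the gluing map
\cite{fs,p}.

We now locate these manifolds on Lisca's list by means of their Euler
characteristics. In both lemmas, $\bb\in\bfz^k$ is any tuple with all
$b_i\geq2$, and $p>q\geq1$ are the coprime integers with
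$p/(p-q)=[b_1,\ldots,b_k]$.

\begin{Lem}\label{plumbing}
$X(\bu_k,\bb)\cong P_{p,q}$.
\end{Lem}

\begin{proof}
By Theorem~\ref{lisca}, $P_{p,q}\cong X(\bn,\bb)$ for some
$\bn\in\Z_k$. Riemenschneider's point rule \cite{r} gives
$l=1+\sum(b_i-2)$, so $\chi(P_{p,q})=l+1=|\bb|-(2k-2)$. Hence
$|\bn|=2k-2$ by \eqref{chi}, and $\bn=\bu_k$ by Lemma~\ref{zero}(b).
\end{proof}

\begin{Lem}\label{ball}
Suppose that $\bn=\bb-\be_j$ belongs to $\Z_k$, and let $r=y_j(\bn)$.
Then $(p,q)=(r^2,rs-1)$ for some $s$ coprime to $r$ with $r>s\geq1$,
and $X(\bn,\bb)\cong B_{r,s}$.
\end{Lem}

\begin{proof}
Write $y_i=y_i(\bn)$ and $z_i=y_i(\bb)$. Define $w_0,\ldots,w_j$ by
$w_j=0$, $w_{j-1}=1$ and $w_{i-1}+w_{i+1}=n_iw_i$ for $1\leq i<j$. The
sequences $y$ and $z$ satisfy this same recursion for $1\leq i<j$. It
follows that $w_{i-1}y_i-w_iy_{i-1}$ is constant for $1\leq i\leq j$,
and comparing $i=1$ with $i=j$ gives $w_0=r$. Also, \eqref{rec} gives
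$z_j=y_j$ and $z_{j-1}=y_{j-1}+r$, so $z_i=y_i+rw_i$ for all
$0\leq i\leq j$. Therefore
$$p=z_0=r^2,\qquad p-q=z_1=1+rw_1.$$
Thus $q=rs-1$ with $s=r-w_1$. Here $\gcd(r,s)=\gcd(w_0,w_1)=1$, and
then $p>q\geq1$ forces $r>s\geq1$.

We have shown in particular that $z_j=\sqrt p$. Since $z$ is strictly
decreasing, $j$ is the only index for which $\bb-\be_j\in\Z_k$. By
\eqref{chi}, $X(\bn,\bb)$ is then the only manifold in
Theorem~\ref{lisca} with Euler characteristic $1$, so it is $B_{r,s}$.
\end{proof}

\section{Symplectic fillings as rational blowdowns}

We can now prove the theorem.

\begin{Thm}[Bhupal--Ozbagci \cite{bo}]\label{main}
Let $W$ be a minimal symplectic filling of $(L(p,q),\xi_{can})$. Then a
finite, possibly empty, sequence of rational blowdowns along linear
plumbing graphs transforms the minimal resolution $P_{p,q}$ into a
manifold orientation-preserving diffeomorphic to $W$. The sequence can
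be chosen so that each manifold in it is diffeomorphic to a minimal
symplectic filling of $(L(p,q),\xi_{can})$.
\end{Thm}

\begin{proof}
Write $W\cong X(\bn,\bb)$ as in Theorem~\ref{lisca}. We use induction
on $|\bn|$. If $\bn=\bu_k$, then $W\cong P_{p,q}$ by
Lemma~\ref{plumbing}. Otherwise it suffices to find $\bn'\in\Z_k$, with
$\bn'\leq\bb$ and $|\bn'|<|\bn|$, such that $X(\bn,\bb)$ is a rational
blowdown of $X(\bn',\bb)$.

By Lemma~\ref{zero}(b), there is an index $1<j<k$ with $n_j=1$. Set
$$\bc=\bn+\be_j,\qquad r=y_j(\bn)=y_{j-1}(\bn)+y_{j+1}(\bn)\geq2.$$
Since $b_j\geq2$, we have $\bc\leq\bb$.

Mark the $j$th entry of $\bn$, and blow down unmarked entries equal to
$1$, one after another, until none is left. Let $\bar\bn\in\bfz^h$ be
the resulting tuple and let $t$ be the position of its marked entry.
Then $\bn=\beta(\bar\bn)$ for a composition $\beta$ of blowups, and
$\bc=\beta(\bar\bc)$, where $\bar\bc=\bar\bn+\be_t$. By
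Lemma~\ref{zero}(a), $\bar\bn\in\Z_h$ and $y_t(\bar\bn)=r\geq2$, so
$\bar\bn\neq\bu_h$. In particular $h\geq2$, and the entries of
$\bar\bn$ are positive. No unmarked entry is $1$, so all entries of
$\bar\bc$ are at least $2$. Define
$$\bn'=\beta(\bu_h).$$
Then $\bn'\in\Z_k$ by Lemma~\ref{zero}(a). Recall that $\beta$ only
inserts zeros into the difference of two tuples. Hence
$\bu_h\leq\bar\bc$ gives $\bn'\leq\bc\leq\bb$, and Lemma~\ref{zero}(b)
gives $|\bn|-|\bn'|=|\bar\bn|-|\bu_h|>0$.

Lemmas~\ref{plumbing} and~\ref{ball} apply to $\bar\bc$. Together with
Lemma~\ref{moves}(b), they show that for some $s$,
$$X(\bn',\bc)\cong X(\bu_h,\bar\bc)\cong C_{r,s},\qquad
X(\bn,\bc)\cong X(\bar\bn,\bar\bc)\cong B_{r,s}.$$
Lemma~\ref{moves}(a) now yields
$$X(\bn',\bb)\cong C_{r,s}\cup V(\bc,\bb),\qquad
X(\bn,\bb)\cong B_{r,s}\cup V(\bc,\bb).$$
So $X(\bn,\bb)$ is a rational blowdown of $X(\bn',\bb)$, as required.
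\end{proof}

The proof also recovers the bound on the number of rational blowdowns
found in \cite{bo2}. Call an entry $n_i$ \emph{interior} if $1<i<k$.

\begin{Cor}
If $\bn$ has exactly $d$ interior entries equal to $1$, then the
filling $X(\bn,\bb)$ is obtained from $P_{p,q}$ by $d$ rational
blowdowns along linear plumbing graphs.
\end{Cor}

\begin{proof}
Since $\bu_k$ has no interior $1$, it is enough to see that $\bn'$ has
one interior $1$ fewer than $\bn$. The two tuples agree at the
positions inserted by $\beta$. At the other $h$ positions the entries
of $\bc$ are at least $2$, so the only $1$ of $\bn$ among them is
$n_j$. A $1$ of $\bn'$ at one of these positions must come from an end
of $\bu_h$ next to which nothing was inserted, so it is not interior.
\end{proof}

\subsection{An example}

Consider the lens space $L(81,47)$ treated in \cite{bo}, for which
$\bb=(3,2,3,3,3)$. We take $\bn=(3,1,3,1,3)$ and underline the marked
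entry. The first step is
$$(3,\underline1,3,1,3)\to(3,\underline1,2,2),\qquad
\bn'=\beta_4(1,2,2,1)=(1,2,3,1,2).$$
Here $\bar\bc=(3,2,2,2)$ and $[3,2,2,2]=9/(9-5)$, so the plumbing is
$C_{3,2}$, with weights $-2,-5$. The second step is
$$(1,2,3,\underline1,2)\to(1,3,\underline1,2)\to(2,\underline1,2),\qquad
\beta_1\beta_1(1,2,1)=\bu_5.$$
Now $\bar\bc=(2,2,2)$ and $[2,2,2]=4/(4-1)$, so the plumbing is
$C_{2,1}$. Reading the steps in reverse, we obtain $X(\bn,\bb)$ from
$P_{81,47}$ by rationally blowing down first a $(-4)$-sphere and then a
chain of two spheres with self-intersections $-2$ and $-5$.

\end{document}
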